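\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Complete invariants for systems with center-stable tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Hs}{H^s}
\newcommand{\Hu}{H^u}
\newcommand{\Om}{\Omega}
\newcommand{\Omin}{\Omega^{\circ}}
\newcommand{\tM}{\tilde M}
\newcommand{\inv}{^{-1}}
\newcommand{\del}{\partial}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\begin{abstract}
We give a complete set of invariants for the partially hyperbolic
diffeomorphisms of closed 3-manifolds which have a center-stable or
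center-unstable torus. The invariants determine the center curves on the whole
manifold and decide whether the system is dynamically coherent. Examples show
that this description fails in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Rodriguez Hertz, Rodriguez Hertz, and Ures found two kinds of partially
hyperbolic diffeomorphism of $\T^3$ with an invariant torus tangent to the
center-unstable bundle \cite{RHRHU16}. One kind has a center foliation and the
other does not. Hammerlindl and Potrie then described all systems with such
tori on orientable 3-manifolds \cite{HP19}. Once the tori are removed and the
map is replaced by an iterate, each remaining region embeds in $\T^2\times\R$,
with a ``ragged'' image, in such a way that the dynamics becomes a skew product
over an Anosov map.

That theorem treats the regions one at a time. It does not say how they are
attached to the tori, whether there are center curves other than the fibers,
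or when two systems are equivalent. In particular, it does not tell the two
original examples apart. In this paper we answer these questions, on every
closed 3-manifold and without passing to an iterate.

\medskip

We first fix terminology. A $C^1$ diffeomorphism $f$ of a closed connected
manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant
splitting $TM=\Es\oplus\Ec\oplus\Eu$ into non-zero bundles and $k\ge1$ such that
\[
 \|Df^kv^s\|<\|Df^kv^c\|<\|Df^kv^u\|
 \quad\text{and}\quad \|Df^kv^s\|<1<\|Df^kv^u\|
\]
for unit vectors $v^*\in E^*$ at any one point. It is \emph{dynamically
coherent} if there are invariant foliations tangent to $\Ecs=\Ec\oplus\Es$ and
$\Ecu=\Ec\oplus\Eu$. Embedded tori tangent to these bundles are called $cs$-
and $cu$-tori. A \emph{center curve} is a regular $C^1$ curve tangent to $\Ec$,
and a \emph{center segment} is a compact arc which is such a curve. We say
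\emph{system with tori} for a partially hyperbolic diffeomorphism of a closed
3-manifold with at least one $cs$- or $cu$-torus, and we write $\cT$ for the
union of all of these tori.

Call a map of $\R^3$ \emph{diagonal} if it has the form
\[
 (x,y,s)\mapsto(ax+a',\ by+b',\ \pm s+n),\qquad ab\ne0,\quad n\in\Z .
\]
An \emph{affine model} is a diffeomorphism $f_0$ of a closed manifold
$M_0=\R^3/\pi$ with three properties. The deck group $\pi$ and the lifts of
$f_0$ consist of diagonal maps. The elements of $\pi$ which fix $s$ form a
lattice $\Gamma$ of translations of the $(x,y)$-plane. Some lift of a positive
iterate of $f_0$ fixes $s$ and has $|a|<1<|b|$. Such a map is partially
hyperbolic with center $\del_s$, and the planes $s\in\Z$ project to a finite
union $\cT_0$ of tori.

\begin{thm}\label{thm:main}
For every system with tori $f:M\to M$ there are an affine model
$f_0:M_0\to M_0$ and a continuous surjection $h:M\to M_0$ such that:
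\begin{enumerate}
\item $h\inv(\cT_0)=\cT$, the map $h$ is a homeomorphism from
$M\setminus\cT$ onto $M_0\setminus\cT_0$, and each point of $\cT_0$ has as
preimage a point or a center segment;
\item $hf=f_1h$ for a homeomorphism $f_1$ of $M_0$, and $f_1$ and $f_0$ have
lifts whose $x$ and $y$ coordinates agree;
\item on $M\setminus\cT$ the bundles $\Ec$, $\Ecs$, and $\Ecu$ are uniquely
integrable, and $h$ takes their leaves to the corresponding leaves of $f_0$ on
$M_0\setminus\cT_0$.
\end{enumerate}
\end{thm}

The model alone does not determine the center curves. A \emph{decoration} of an
affine model assigns to each plane $\R^2\times\{i\}$, $i\in\Z$:
\begin{itemize}
\item a \emph{type}, $cs$ or $cu$; the \emph{axis} of the plane is the $y$-axis
for type $cs$ and the $x$-axis for type $cu$;
\item for each side of the plane, an orientation of the axis, called the
\emph{exit direction};
\item a \emph{gap set}, which is a countable, possibly empty, union of lines
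perpendicular to the axis.
\end{itemize}
These data must be invariant under all lifts of $f_0$. A decoration is
\emph{finite} if each gap set consists of finitely many $\Gamma$-orbits of
lines. Two decorated models are \emph{isomorphic} if a diagonal map matches the
decorations and induces a conjugacy of the models. A system with tori decorates
its model (Section~\ref{sec:exit}). The exit directions record the way in which
center curves leave the tori, and the gap sets record where $h$ is not
injective.

A \emph{center conjugacy} between systems with tori $f$ and $f'$ is a
homeomorphism $\Phi:M\to M'$ which takes $\cT$ to $\cT'$, induces a bijection
between the center segments of $f$ and those of $f'$, and for a suitable choice
of lifts satisfies $\tilde\Phi\tilde f(L)=\tilde f'\tilde\Phi(L)$ for each
lifted center leaf $L$ of $M\setminus\cT$. This is the analogue of a leaf
conjugacy when center curves may branch.

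\begin{thm}\label{thm:class}
Two systems with tori are center conjugate if and only if their decorated
models are isomorphic. Every affine model with a finite decoration is the
decorated model of a $C^\infty$ system with tori.
\end{thm}

Call a torus \emph{folded} if the two exit directions at a lift of it are equal.

\begin{thm}\label{thm:coherent}
For a system with tori $f$, the following are equivalent:
\begin{enumerate}
\item there is a foliation tangent to $\Ec$;
\item $f$ is dynamically coherent;
\item no torus is folded.
\end{enumerate}
When they hold, the foliation tangent to $\Ec$ is unique. Moreover, the model,
the types, and the exit directions are locally constant in the $C^1$ topology.
Thus coherence is both open and closed among systems with tori.
\end{thm}

One would like the same description in every dimension, at least when the
center is one-dimensional and the tori are hypersurfaces. This is false, already
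for the part of the description proved in \cite{HP19}.

\begin{thm}\label{thm:high}
\begin{enumerate}
\item For each $d\ge4$ there is a $C^\infty$ partially hyperbolic
diffeomorphism of $\T^d$ with $\dim\Ec=\dim\Eu=1$ and with a $cs$-torus, such
that no foliation is tangent to $\Ec$ on the complement of the compact
submanifolds tangent to $\Ecs$ or $\Ecu$.
\item There is a $C^\infty$ partially hyperbolic diffeomorphism of $\T^4$ with
$\dim\Ec=2$ which has two distinct intersecting $cu$-tori.
\end{enumerate}
\end{thm}

Applied to the inverse map, item (2) answers Question 2.6 of \cite{Ham16},
where such intersections are ruled out in dimension three. We leave two problems
open. We do not determine which infinite gap sets occur, and we give no
substitute for the classification in higher dimensions.

\medskip

Our starting point is the description of the regions in \cite{HP19}, which we
use and do not reprove. It rests in turn on \cite{RHRHU11,Ham16}. The exit
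direction is the general form of the sign which distinguishes the two examples
of \cite{RHRHU16}, and that paper proves the robustness of those examples. For
dynamically coherent systems, a leaf conjugacy to an algebraic map was already
obtained in \cite{HP15}. A result related to item (3) of
Theorem~\ref{thm:main}, under a global uniqueness hypothesis on branching
foliations, is \cite[Proposition 10.6]{BFP23}. Our proof does not use branching
foliations. It shows that an extra center curve would produce an extra torus, as
the upper envelope of a family of such curves. The examples are built with the
shearing method of \cite{RHRHU16,Ham18,Ham23}, and item (2) of
Theorem~\ref{thm:high} combines it with the ``calzone'' of \cite{Ham16}.

Section~\ref{sec:regions} constructs the affine model and
Section~\ref{sec:exit} decorates it. Section~\ref{sec:unique} finishes the proof
of Theorem~\ref{thm:main}. Sections~\ref{sec:conj} and~\ref{sec:real} prove the
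two halves of Theorem~\ref{thm:class}, and Sections~\ref{sec:coh}
and~\ref{sec:high} prove Theorems~\ref{thm:coherent} and~\ref{thm:high}.

\section{Regions between tori}\label{sec:regions}

Let $f$ be a system with tori. Let $\hat M$ be $M$ if this is orientable, and
its orientation cover otherwise. A closed surface tangent to $\Ecs$ or $\Ecu$
has a one-dimensional foliation without closed leaves, so it is a torus. By
\cite[Theorem 1.1 and Proposition 4.3]{HP19}, the $cs$- and $cu$-tori of
$\hat M$ are finite in number and disjoint, and they cut $\hat M$ into copies of
$\T^2\times[0,1]$. They project to the tori of $M$.

The universal cover $\tM\cong\R^3$ is therefore cut by \emph{planes} $S_i$,
$i\in\Z$, into closed \emph{slabs} $\Om_i$. We call $S_i$ the bottom and
$S_{i+1}$ the top of $\Om_i$. Let $\pi$ be the deck group and $G$ the group of
all lifts of all iterates of $f$. A lift of $f^n$ has \emph{degree} $n$. Each
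$g\in G$ defines an isometry $\sigma(g)$ of $\R$ by $g(S_i)=S_{\sigma(g)i}$.

Put $\Gamma=\pi\cap\ker\sigma$. The stabilizer of a plane in $\pi$ has a torus
as quotient, so it preserves the orientation of the plane. Hence $\Gamma$
preserves the orientation of $\tM$, and $\Gamma\cong\Z^2$ is the fundamental
group of each piece of $\hat M$. We write its action as $p\mapsto p+z$.

The group $\sigma(\pi)$ has finite index in the isometry group of $\Z$, so some
$F\in\ker\sigma$ has positive degree. Conjugation by $F$ is a hyperbolic
automorphism $A$ of $\Gamma$ \cite[Proposition 2.1]{HP19}. Replace $F$ by its
square and identify $\Gamma\otimes\R$ with $\R^2$ so that
$A(x,y)=(\lambda\inv x,\lambda y)$ with $\lambda>1$. Both axes have dense image
in $\R^2/\Gamma$. On each slab and each plane there is a unique continuous map
$H$ to $\R^2$ with
\[
 H(p+z)=H(p)+z\quad(z\in\Gamma)\qquad\text{and}\qquad HF=AH
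\]
\cite{Fra70}. By uniqueness these define one map $H=(\Hs,\Hu):\tM\to\R^2$. The
function $\Hu$ is constant on stable leaves and $\Hs$ is constant on unstable
leaves.

We use the following results, and their images under $f\leftrightarrow f\inv$.
The numbers refer to the arXiv version of \cite{HP19}.

\begin{prop}[Hammerlindl--Potrie]\label{prop:HP}
Let $S$ be a $cs$-plane and $\Om$ a slab with interior $\Omin$.
\begin{enumerate}
\item In $S$ the bundle $\Ec$ is uniquely integrable, and its leaves are the
level sets of $\Hs$. Each center leaf meets each stable leaf exactly once. The
function $\Hs$ maps each stable leaf homeomorphically onto $\R$, and $\Hu$ maps
each center leaf monotonically onto $\R$. \textup{(2.2--2.7, 2.11)}
\item An unstable leaf meets the union of the $cs$-planes at most once. The
function $\Hu$ is strictly monotone on each unstable curve in $\Om$, and is
unbounded on each unstable ray starting on $S$. \textup{(5.3, 7.1--7.3)}
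\item Each $H\inv(v)\cap\Om$ is a center segment of bounded length, and
$H\inv(v)\cap\Omin$ is an open arc joining the two boundary planes.
\textup{(4.8, 7.5)}
\item The level sets of $\Hu$ and $\Hs$ in $\Omin$ are $C^1$ surfaces tangent to
$\Ecs$ and $\Ecu$ respectively. \textup{(4.5, 4.6)}
\item There is a continuous $\Gamma$-invariant function $\tau:\Omin\to(0,1)$
such that $(H,\tau)$ is an open embedding. \textup{(Section 8)}
\end{enumerate}
\end{prop}

The open arcs $H\inv(v)\cap\Omin$ will be called the \emph{fibers} of $\Om$.

\begin{lemma}\label{lemma:model}
There is an affine action $\rho$ of $G$ on $\R^2$ with $Hg=\rho(g)H$. It depends
only on the abstract group $G$, the subgroup $\Gamma$, and the element $F$. The
action $(\rho,\sigma)$ on $\R^3$ defines an affine model $f_0$ on
$M_0=\R^3/\pi$.
\end{lemma}

\begin{proof}
Let $g\in G$ act on $\Gamma$ by the linear map $B$. The element $gFg\inv F\inv$
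has degree zero and lies in $\ker\sigma$, so it is some $z\in\Gamma$. Hence $B$
commutes with $A$ and is diagonal. Let $w$ solve $w=Aw+z$. The map
$B\inv(Hg-w)$ satisfies both equations defining $H$, so it equals $H$. Thus
$\rho(g)v=Bv+w$. This is an action because $H$ is onto.

The group $\Gamma$ acts properly and cocompactly on $\R^2$, and $\pi/\Gamma$
acts so on $\R$. Therefore $\pi$ acts properly and cocompactly on $\R^3$. It
acts freely because, $\tM$ being contractible, it has no torsion.
\end{proof}

The stabilizer of a plane in $\pi$ is abelian and contains $\Gamma$, so $\rho$
represents it by translations.

\section{Leaving a torus}\label{sec:exit}

Let $S$ be a $cs$-plane and $\Om$ a slab adjacent to it. The \emph{basin} of $S$
in $\Om$ is $\mathcal B=W^u(S)\cap\Om$, an open subset of $\Om$. For
$p\in\mathcal B$, let $\bar p$ be the point where $W^u(p)$ meets $S$. By
Proposition~\ref{prop:HP}(2) and the connectedness of $S$, there is a sign
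$\epsilon$ such that
\[
 \psi(p)=\epsilon\big(\Hu(p)-\Hu(\bar p)\big)
\]
is non-negative, and $p\mapsto(\bar p,\psi(p))$ is a homeomorphism from
$\mathcal B$ onto $S\times[0,\infty)$. We have
\begin{equation}\label{eq:basin}
 H(p)=H(\bar p)+(0,\epsilon\psi(p))\qquad\text{and}\qquad
 \psi(Fp)=\lambda\psi(p).
\end{equation}
Define the exit direction on this side of $S$ to be the direction $-\epsilon$ of
the $y$-axis. For a $cu$-plane, make the same definitions with stable leaves and
the $x$-axis.

\begin{lemma}\label{lemma:exit}
Orient $\Ec$ on $\Om$ so that $H$ moves in the exit direction along the center
leaves of $S$. Then the fiber over $v$ is oriented away from $S$, it begins at
the last point of $H\inv(v)\cap S$, and it meets $\mathcal B$ in an initial
subarc.
\end{lemma}

\begin{proof}
Let $v=(x,y)$ and let $c$ be the center leaf $\{\Hs=x\}$ of $S$. By
\eqref{eq:basin}, the map $p\mapsto\bar p$ takes $H\inv(v)\cap\mathcal B$
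homeomorphically onto the ray
\[
 \{q\in c:\ \epsilon(y-\Hu(q))\ge0\}.
\]
This ray points in the exit direction. It begins with the point or segment
$H\inv(v)\cap S$, and the rest of it is the image of the part of the fiber in
$\mathcal B$. Finally, projection along short unstable segments preserves the
orientation of center segments.
\end{proof}

Define the gap set of $S$ as the set of $v$ for which $H\inv(v)\cap S$ is not a
single point. Let $\mathcal L$ be the space of stable leaves in $S$. By
Proposition~\ref{prop:HP}(1), $\mathcal L$ is a line and
\begin{equation}\label{eq:product}
 S\to\R\times\mathcal L,\qquad q\mapsto(\Hs(q),W^s(q))
\end{equation}
is a homeomorphism. In these coordinates $H$ is the product of the identity and
a monotone surjection $\mathcal L\to\R$. So the gap set is a countable union of
lines parallel to the $x$-axis. All of these definitions are invariant under
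$G$, and they give the decoration of the model.

Next we remove the ragged boundary.

\begin{lemma}\label{lemma:r}
There is a continuous function $r$ on the complement of the planes such that
$(H,r):\Omin\to\R^2\times\R$ is a homeomorphism for each slab, $r$ increases
along fibers from bottom to top, and $r\gamma=\pm r$ for $\gamma\in\pi$, with
the sign of $\sigma(\gamma)$.
\end{lemma}

\begin{proof}
Fix a slab and let $W\subset\R^2\times(0,1)$ be the image of $(H,\tau)$. It is
open and $\Gamma$-invariant, and it meets each vertical line in a non-empty
interval. A partition of unity gives a continuous $\Gamma$-periodic function $c$
with graph in $W$. At the point $(v,\tau)\in W$ put
\[
 r=\pm\int_{c(v)}^{\tau}\frac{du}{\operatorname{dist}((v,u),\del W)},
\]
with the sign which makes $r$ increase upward. The integral diverges at both
ends of each interval. So $(H,r)$ is a continuous bijection, hence a
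homeomorphism. If some $\gamma\in\pi$ exchanges the top and bottom of the slab,
then $\gamma^2\in\Gamma$, and we replace $r$ by $r-r\gamma$. Do this for one
slab in each $\pi$-orbit and extend by equivariance.
\end{proof}

\begin{proof}[Proof of items (1) and (2) of Theorem~\ref{thm:main}]
Each set $\{|r|\le R\}\cap\Omin$ is compact modulo $\Gamma$. So $r$ tends to
$-\infty$ at the bottom of a slab and to $+\infty$ at the top. Therefore
\[
 s=i+\tfrac12+\tfrac12\tanh r\quad\text{on }\Om_i^\circ,
 \qquad s=i\quad\text{on }S_i
\]
defines a continuous function on $\tM$ with $s\gamma=\sigma(\gamma)s$ for
$\gamma\in\pi$. The map $(H,s)$ descends to a map $h$ satisfying item (1). Since
$f$ permutes the preimages of points under the quotient map $h$, it induces a
homeomorphism $f_1$. The equation $H\tilde f=\rho(\tilde f)H$ gives item (2).
\end{proof}

\section{Unique integrability}\label{sec:unique}

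This section proves the following.

\begin{prop}\label{prop:unique}
The map $H$ is constant on every center curve in the interior of a slab.
\end{prop}

This implies item (3) of Theorem~\ref{thm:main}. Indeed, a surface tangent to
$\Ecs$ is locally the union of the stable leaves through a center curve, so
$\Hu$ is locally constant on it, and similarly for $\Ecu$.

By symmetry, it is enough to prove that $\Hu$ is constant. Fix a slab $\Om$ and
orient $\Ec$ so that the fibers point upward, which is possible by
Lemma~\ref{lemma:exit}. Let $\Lambda$ be the complement in $\Om$ of the basins
of its two boundary planes. This is a subset of $\Omin$, invariant under $F$ and
$\Gamma$ and compact modulo $\Gamma$. By Lemma~\ref{lemma:exit}, it meets each
fiber in a connected set.

Call a positively oriented, unit speed center curve $\gamma:\R\to\Lambda$
\emph{drifting} if $\Hs\gamma$ is constant and $\Hu\gamma$ is non-increasing.

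We use the fact that the local stable leaves through a short center segment form
a $C^1$ surface tangent to $\Ecs$ \cite[Section 3]{BI08}. It follows that stable
holonomy onto a surface tangent to $\Ecu$ takes short center segments to center
segments. It also preserves $\Hu$.

\begin{lemma}\label{lemma:drift}
If $\Hu$ is non-constant on some center curve in $\Omin$, then, after possibly
reversing the $y$-axis, there is a drifting curve.
\end{lemma}

\begin{proof}
By stable holonomy, we may assume that the curve is a short segment $\gamma_0$
in a level set $P$ of $\Hs$. We may also assume that $\Hu$ is smaller at its
final point than at its initial point. Take a $C^1$ chart $(t,w)$ on $P$ in
which the positively oriented center curves are the graphs of the solutions of
an equation $w'=\Xi(t,w)$ with $\Xi$ continuous. Since $\Hu$ is constant on
fibers and strictly monotone on unstable curves, we may arrange that it
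increases strictly with $w$.

For each $t_0$, consider the solution which follows $\gamma_0$ up to time $t_0$
and then follows a fiber. The infimum of these solutions is a solution, and
along it $\Hu$ is the running minimum of $\Hu\gamma_0$. This gives a center
segment $\gamma_1\subset P$ on which $\Hu$ is non-increasing and non-constant.
Shorten it so that $\Hu$ is non-constant on each initial and each final
subsegment.

We claim that $\gamma_1$ misses the basin of any $cu$-plane of $\del\Om$. In
such a basin $\Hu$ is constant along center curves: iterate a short segment
forward and project it to the plane, where Proposition~\ref{prop:HP}(1) applies.
So the endpoints of $\gamma_1$ are outside the basin, and inside the basin
$\gamma_1$ runs along a fiber. By Lemma~\ref{lemma:exit}, a fiber followed
toward the plane never leaves the basin. This proves the claim.

The lengths of the segments $F^n\gamma_1$ tend to infinity, since the variation
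of $\Hu$ on them does. They miss the basins of $cu$-planes. By
\eqref{eq:basin}, $\psi$ tends uniformly to infinity on their intersections with
the basin of a $cs$-plane. Translate their midpoints into a compact set by
elements of $\Gamma$. By the Arzel\`a--Ascoli theorem, a subsequence converges
to a drifting curve.
\end{proof}

\begin{lemma}\label{lemma:cross}
Let $\gamma$ be a drifting curve and $P$ the level set of $\Hs$ in $\Omin$ which
contains it. Then $\gamma$ meets each fiber in $P$ in a point or a segment, and
so divides $P$ into the points above it and the points below it. An unstable
curve in $P$, oriented by increasing $\Hu$, can only cross $\gamma$ from below
to above.
\end{lemma}

\begin{proof}
Suppose that $\Hu\gamma$ has a finite limit at one end. Then a limit of
translates of $\gamma$ is a complete center curve in a fiber, which is absurd.
So $\Hu\gamma$ is a monotone surjection onto $\R$. Thus $\gamma$ is properly
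embedded and meets the fibers as stated. The sets of points above and below it
are open, and both accumulate on $\gamma$. As $\gamma$ is connected and
transverse to $\Eu$ in $P$, all crossings have the same direction.

To find this direction, take a chart as in the previous proof around a point
$(t_0,w_0)$ of $\gamma$ at which $\Hu\gamma$ attains its value for the first
time. If $w$ is slightly larger than $w_0$, then the fiber through $(t_0,w)$
meets $\gamma$ at some $t<t_0$, by the intermediate value theorem. So $(t_0,w)$
is above $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Suppose that drifting curves exist, and let $Z$ be their union. It is closed and
invariant under $F$ and $\Gamma$. The set $H(Z)$ is closed and
$\Gamma$-invariant and contains a line parallel to the $y$-axis, so
$H(Z)=\R^2$. Define
\[
 m(v)=\max\{r(p):p\in Z,\ H(p)=v\},\qquad
 X=\{p\in\Omin: r(p)\le m(H(p))\}.
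\]
The function $m$ is periodic and upper semicontinuous. The set $X$ is closed in
$\Omin$ and invariant under $F$ and $\Gamma$.

Write $p\prec q$ if $p$ and $q$ are joined by an unstable segment in $\Omin$ and
$\Hu(p)<\Hu(q)$. A point of $X$ lies on or below some drifting curve, so
Lemma~\ref{lemma:cross} gives
\begin{equation}\label{eq:below}
 p\prec q\ \text{ and }\ q\in X\quad\Longrightarrow\quad r(p)<m(H(p)).
\end{equation}
In particular $p\in X$. By continuity of the unstable foliation, if $q$ is in
the interior $X^\circ$, then so is $p$.

Let $\Sigma=X\setminus X^\circ$. Over a point $v$, this set is given by
$\liminf_{v'\to v}m(v')\le r\le m(v)$. Both ends of this interval lie in $Z$, so
$\Sigma\subset\Lambda$. Hence $\Sigma$ is compact modulo $\Gamma$, and the
unstable leaves through it stay in $\Omin$.

We claim that no unstable leaf meets $\Sigma$ twice. Otherwise there are
$p\prec q$ in $\Sigma$. The segment $J$ between them lies in $X$ and misses
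$X^\circ$, so $J\subset\Sigma$. Let $\Sigma'$ be the set of initial points of
positively oriented unstable segments of length one contained in $\Sigma$. Then
$H(\Sigma')$ is closed and $\Gamma$-invariant. Because of the segments $F^nJ$,
it contains arbitrarily long segments parallel to the $y$-axis. So
$H(\Sigma')=\R^2$. Now a semicontinuous function has a point of continuity. If
$v$ is such a point for $m$, the only point of $\Sigma$ over $v$ has $r=m(v)$.
This point must lie in $\Sigma'$, which contradicts \eqref{eq:below}. The claim
follows.

So on the unstable leaf through $p\in\Sigma$, the points before $p$ lie in
$X^\circ$ and the points after $p$ lie outside $X$. Both conditions are open.
Each nearby unstable plaque therefore meets the closed set $\Sigma$ exactly
once, and $\Sigma$ is locally the graph of a continuous function.

Thus $\Sigma/\Gamma$ is a periodic compact $C^0$ surface in $\hat M$ which meets
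each unstable leaf at most once. By \cite[Theorem 2.3]{Ham16}, any such surface
is $C^1$ and tangent to $\Ecs$. This gives a $cs$-torus in the interior of a
region, a contradiction.
\end{proof}

\section{Building the center conjugacy}\label{sec:conj}

We now prove the first assertion of Theorem~\ref{thm:class}. Here a
\emph{leaf} is either a fiber or a center leaf of a plane. Orient $\Ec$ on
$\tM$. By Proposition~\ref{prop:unique}, a center curve which enters the
interior of a slab follows a fiber until it reaches the opposite plane, and this
takes a definite length. We obtain the following.

\begin{lemma}\label{lemma:segments}
An arc in $\tM$ is a center segment if and only if, for one of its orientations,
it is a finite concatenation of positively oriented subarcs of closures of
leaves. \qed
\end{lemma}

\begin{prop}
Center conjugate systems have isomorphic decorated models.
\end{prop}

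\begin{proof}
Let $\Phi$ denote the lift of a center conjugacy. It takes planes to planes, and
so defines an isometry $\iota$ of $\R$ preserving $\Z$. It also takes fibers to
fibers, so there are homeomorphisms $\phi_i$ of $\R^2$ with $H'\Phi=\phi_iH$ on
$\Om_i^\circ$. By continuity this holds on $\Om_i$. As $H$ maps each plane onto
$\R^2$, all of the $\phi_i$ are equal to one map $\phi$.

The map $(\phi,\iota)$ conjugates the model actions of $\pi$ and $\tilde f$ to
those of $\pi'$ and $\tilde f'$. In particular $\phi(v+z)=\phi(v)+Bz$ for a
linear map $B$ taking $\Gamma$ to $\Gamma'$. Also $\phi A\phi\inv$ is the affine
map $\rho'(g)$ for some $g\in\ker\sigma'$ of positive degree. Its linear part
$A'=BAB\inv$ contracts the $x$-axis and expands the $y$-axis, so $B$ is
diagonal. The bounded function $u=\phi-B$ satisfies $uA=A'u+\text{const}$, and
is constant by hyperbolicity. Hence $(\phi,\iota)$ is a diagonal map.

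Finally, the decoration can be read from $H$ and the center segments. The axis
of a plane $S$ is the direction of the images under $H$ of its center leaves.
The gap set is defined by $H|_S$. By Lemma~\ref{lemma:exit}, the exit direction
is the direction in which $H$ moves along a center segment that runs in $S$ and
then leaves on the given side.
\end{proof}

In particular, the decorated model does not depend, up to isomorphism, on the
choices made in Section~\ref{sec:regions}.

\begin{prop}
Systems with isomorphic decorated models are center conjugate.
\end{prop}

\begin{proof}
Use the isomorphism to identify the models. We construct a $\pi$-equivariant
homeomorphism $\Phi:\tM\to\tM'$ with $H'\Phi=H$ and $\Phi(S_i)=S_i'$. It is
enough to treat one plane and one slab in each $\pi$-orbit, equivariantly under
their stabilizers.

\emph{The planes.} Let $S$ be a $cs$-plane, the other case being symmetric. The
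monotone surjections $\mathcal L\to\R$ and $\mathcal L'\to\R$ have non-trivial
preimages over the same points, since the gap sets agree. The stabilizer of $S$
acts on this copy of $\R$ by translations. It acts freely, because a non-trivial
element has a non-trivial square in $\Gamma$, and $\Gamma$ meets the $x$-axis
only at $0$. We may therefore choose increasing homeomorphisms between the
corresponding intervals equivariantly. This gives an equivariant increasing
bijection $\mathcal L\to\mathcal L'$ over the identity of $\R$. By
\eqref{eq:product}, it defines an equivariant homeomorphism $\Phi_S:S\to S'$
with $H'\Phi_S=H$.

\emph{The basins.} In the coordinates $(\bar p,\psi)$, extend $\Phi_S$ to each
basin of $S$ as $\Phi_S\times\mathrm{id}$. The exit directions agree, so by
\eqref{eq:basin} this homeomorphism also satisfies $H'\Phi=H$. The extensions
are equivariant, since $\gamma\in\pi$ multiplies $\psi$ and $\psi'$ by the same
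constant.

\emph{The slabs.} Use the coordinates $(v,r)$ of Lemma~\ref{lemma:r} on both
manifolds. For large $R$, the sets $\{r\le-R\}$ and $\{r\ge R\}$ lie in the
basins of the bottom and top planes. There the maps just defined have the form
$(v,r)\mapsto(v,k^\mp_v(r))$, where $k^\mp_v$ is increasing and tends to
$\mp\infty$ uniformly in $v$. Increase $R$ so that $k^-_v(-R)<0<k^+_v(R)$ for
all $v$. Keep these two maps on $\{r\le-R\}$ and $\{r\ge R\}$, and interpolate
affinely in $r$ on $[-R,R]$. The result is a homeomorphism of closed slabs. It
is equivariant because $\pi$ acts on $r$ by signs.

The map $\Phi$ takes leaves to leaves, and
$\Phi\tilde f(L)=\tilde f'\Phi(L)$ for each fiber $L$ since $\rho$ and $\sigma$
agree. Orient the center bundles so that $\Phi$ preserves the orientation of the
leaves in $S_0$. By Lemma~\ref{lemma:exit}, the orientation on a plane and the
orientation on an adjacent slab determine each other through the exit direction.
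By induction, $\Phi$ preserves the orientation of every leaf.
Lemma~\ref{lemma:segments} now shows that $\Phi$ and $\Phi\inv$ preserve center
segments.
\end{proof}

\section{Dynamical coherence}\label{sec:coh}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Item (2) implies item (1) by intersecting the two foliations.

Suppose that there is a foliation tangent to $\Ec$, and lift it to $\tM$. By
Proposition~\ref{prop:unique}, the closure of each fiber lies in one of its
leaves. At a folded plane, Lemma~\ref{lemma:exit} gives two fibers which leave
the same point in the same direction, on opposite sides of the plane. They
cannot lie in one leaf. So (1) implies (3).

For uniqueness, note that if $H$ is non-constant on a center segment in a plane,
then some fiber ends at an interior point of the segment. Such a segment cannot
lie in a leaf of the foliation. So $H$ is constant on the leaves, and each leaf
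is the set $H\inv(v)$ described next.

Assume (3). By Lemma~\ref{lemma:exit}, at each plane the two fibers over $v$
leave from opposite ends of $H\inv(v)\cap S$ in opposite directions. Hence each
$H\inv(v)$ is a complete center curve. Let $\varphi_t$ be the unit speed flow
along these curves. It is continuous, since a limit of center curves on which
$H$ is constant is again such a curve. Following Fuller \cite{Ful65}, average
the function $s$ of Section~\ref{sec:exit}:
\[
 \bar s(p)=\frac1{2T}\int_{-T}^{T}s(\varphi_tp)\,dt .
\]
Here $T$ exceeds the length of every segment $H\inv(v)\cap S_i$. Then $\bar s$
is strictly monotone along each orbit and maps it onto $\R$. So $(H,\bar s)$ is
a $\pi$-equivariant homeomorphism from $\tM$ to $\R^3$, and the level sets of
$\Hu$ form a $G$-invariant topological foliation. Near each of its points, a
level set contains the $C^1$ surface formed by the local stable leaves through a
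piece of an orbit. By invariance of domain it coincides locally with that
surface, so it is tangent to $\Ecs$. The same argument applies to $\Hs$, and (2)
follows.

It remains to prove local constancy. The tori are normally attracting or
repelling. So for $f'$ near $f$ they have continuations which are $C^1$ close to
them \cite[Theorem 4.1]{HPS77}, and these are tori of the same types. There is
also a fixed neighbourhood $V$ of $\cT$ such that each $f'$-orbit meeting $V$
accumulates on the continuations in forward or backward time. The tori of $f'$
are periodic and disjoint, so any other torus of $f'$ misses $V$. If there were
such tori for a sequence $f'\to f$, a limit of center curves in them would be a
complete center curve of $f$ outside $V$. This contradicts
Proposition~\ref{prop:unique}.

After conjugating $f'$ by a diffeomorphism $C^1$ close to the identity, we may
therefore assume that $\cT'=\cT$. Nearby lifts of $f$ and $f'$ induce the same
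automorphism of $\pi$ and the same permutation of the planes. By
Lemma~\ref{lemma:model}, the models agree. The map $H$ depends continuously on
the diffeomorphism. The sign $\epsilon$ is the sign of the change of $\Hu$, or
of $\Hs$, along a strong segment of length one which starts on the plane. So it
is locally constant as well.
\end{proof}

\section{Realizing the models}\label{sec:real}

We verify partial hyperbolicity with a criterion from \cite{Ham18}, which is
restated as Theorem 2.1 of \cite{Ham23}.

\begin{prop}[Hammerlindl]\label{prop:crit}
Let $Z\subset Y$ be compact invariant sets of a diffeomorphism, where $Z$
contains the chain recurrent points of the restriction to $Y$. Let $E\oplus E'$
be a dominated splitting over $Z$, with $E'$ dominating. Suppose that each orbit
in $Y\setminus Z$ has a point with a tangent subspace $V$ of dimension $\dim E'$
such that, for every non-zero $v\in V$, both the normalized forward iterates and
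the normalized backward iterates of $v$ accumulate on a vector of $E'$. Then the
splitting extends to a dominated splitting over $Y$, with $E'=V$ at these
points.
\end{prop}

Uniform contraction or expansion of an invariant bundle need only be checked on
the non-wandering set \cite{Ham18}. Thus two applications of the criterion
extend a partially hyperbolic splitting from $Z$ to $Y$.

Let $f_0$ be an affine model with a finite decoration. Call
$\R^2\times[i-\frac12,i+\frac12]$ a \emph{block}. We change $f_0$ on the blocks
of type $cs$, leaving it unchanged near their boundaries. On the blocks of type
$cu$ we make the same change to $f_0\inv$ and then invert.

In this section, let $\lambda>1$ be such that a lift of $f_0^n$ which fixes $s$
has $|b|=\lambda^n$. The homomorphism $g\mapsto|b(g)|\lambda^{-\deg g}$ is
trivial on the stabilizer of each block, and $|a(g)b(g)|=1$. So we may rescale
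$x$ and $y$ block by block so that every lift of $f_0^n$ multiplies lengths in
these directions by $\lambda^{-n}$ and $\lambda^n$.

\subsection*{The tori}
We use Smale's derived-from-Anosov construction. Each line of a gap set projects
to a periodic stable leaf of $f_0$, which contains exactly one periodic point.
These points form a finite invariant set $P$. Choose $\delta>0$ so that the
squares $|x|,|y|\le\delta$ centered at the points of $P$ are embedded and
disjoint. Choose $0<y_1<\delta/\lambda$ and a smooth odd diffeomorphism $\zeta$
of $\R$ such that
\begin{gather*}
 \zeta'>\lambda\inv,\qquad \zeta(y)=\lambda y\ \text{ for }|y|\ge\delta,\\
 \zeta'(y)>1\ \text{ for }|y|\ge y_1,\qquad
 0<\zeta(y)<y\ \text{ for }0<y\le\lambda y_1 .
\end{gather*}
Let $\chi:\R\to[0,1]$ be smooth and even, supported in $[-\delta,\delta]$ and
equal to one on $[-\delta/\lambda,\delta/\lambda]$. Put
$\beta=\chi(x)(\lambda\inv\zeta(y)-y)$ on the squares and $\beta=0$ elsewhere.
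The vector field $\beta\,\del_y$ does not depend on the orientations of the
axes. On the $cs$-tori define $f_T=f_0\circ(\mathrm{id}+\beta\,\del_y)$.

This map preserves the direction $\del_y$ and multiplies it by more than
$\lambda\inv$, while it multiplies $x$ by $\pm\lambda\inv$. So it has a
dominated splitting $\Es\oplus\langle\del_y\rangle$ with $\Es$ contracting. It
expands $\del_y$ uniformly outside the rectangles $|x|\le\delta$, $|y|<y_1$.
These rectangles are mapped into $|x|\le\delta/\lambda$, $|y|\le\lambda y_1$,
and so are attracted to $P$.

\subsection*{The blocks}
On each half of a block put $\theta=|s-i|$, and orient the $y$-axis against the
exit direction of that side. Since the decoration is invariant, $f_0$ has the
form
\[
 (x,y,\theta)\mapsto(\pm\lambda\inv x+c_1,\ \lambda y+c_2,\ \theta).
\]
Choose a smooth increasing diffeomorphism $\vartheta$ of $[0,\frac12]$ which is
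the identity on $[\frac14,\frac12]$, satisfies $\vartheta(\theta)>\theta$ on
$(0,\frac14)$, and equals $\mu\theta$ near $0$, where $\mu>\max\zeta'$. Choose a
smooth non-decreasing function $\kappa$ which is $0$ near $0$, is $1$ near
$[\frac14,\frac12]$, and has $\kappa'>0$ on a fundamental domain of $\vartheta$
in $(0,\frac14)$. For $C>\max|\beta|$ define
\begin{align*}
 f_2(x,y,\theta)&=f_0\big(x,\ y+(1-\kappa(\theta))\beta(x,y)+C\kappa(\theta),\
 \vartheta(\theta)\big),\\
 \Theta(x,y,\theta)&=\big(x,\ y+\tfrac{\lambda C}{\lambda-1}\kappa(\theta),\
 \theta\big),
\end{align*}
and put $f=\Theta f_2\Theta\inv$. For $\theta\ge\frac14$ we have $f=f_0$. Near
$\theta=0$, the map $f$ is the product of $f_T$ and $\theta\mapsto\mu\theta$.
The formulas are compatible with $\pi$, so they define a smooth diffeomorphism
of $M_0$.

\begin{lemma}
The diffeomorphism $f$ is partially hyperbolic.
\end{lemma}

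\begin{proof}
We compute with the conjugate map $f_2$. All chain recurrent points in the
$cs$-blocks lie in $Z=\{\theta=0\}\cup\{\theta\ge\frac14\}$. There the splitting
is partially hyperbolic, with $(\Ec,\Eu)=(\del_y,\del_\theta)$ on the first set
and $(\Ec,\Eu)=(\del_\theta,\del_y)$ on the second. The plane field
$\langle\del_y,\del_\theta\rangle$ is invariant and equals $\Ecu$ on $Z$. Taking
it as $V$, Proposition~\ref{prop:crit} extends $\Es\oplus\Ecu$.

On this plane field the derivative is
\[
 \begin{pmatrix}
 \lambda(1+(1-\kappa)\del_y\beta)&\lambda\kappa'(C-\beta)\\
 0&\vartheta'
 \end{pmatrix}.
\]
The diagonal entries are positive. The upper right entry is non-negative, and it
is positive at some point of each orbit outside $Z$. On such an orbit, take a
point with $\theta$ very small and let $V=\langle\del_\theta\rangle$. Its
backward iterates remain equal to $\langle\del_\theta\rangle$. Its forward
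iterates acquire a positive $y$-component. The matrix is eventually diagonal
and tends to $\operatorname{diag}(\lambda,1)$, so they converge to
$\langle\del_y\rangle$. Hence $\Ecs\oplus\Eu$ extends as well.

The $cu$-blocks are symmetric, and the splittings agree near the boundaries of
the blocks.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:class}]
The tori in $\cT_0$ are $cs$- and $cu$-tori of $f$ of the prescribed types. Any
other torus would be periodic and disjoint from these. It would miss
$\{\theta<\frac14\}$, where all orbits accumulate on $\cT_0$. But
$\{\theta\ge\frac14\}$ contains no complete center curve. So $\cT=\cT_0$.

The lifts of $f$ act on $\pi$ and on the planes as those of $f_0$ do. By
Lemma~\ref{lemma:model}, the model of $f$ is $f_0$. On each block, $H$ is at
bounded distance from the projection to the $(x,y)$-plane. It agrees with this
projection on the lifts of $P$, whose orbits have not been changed.

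For $f_2$, an unstable ray starting at $\theta=0$ has tangent vectors with
non-negative $y$- and $\theta$-components and no $x$-component. As $\theta$ is
bounded, $y\to+\infty$ along the ray. Hence $\epsilon=+1$, and the exit
direction is the prescribed one.

Finally, a non-trivial segment $H\inv(v)\cap S$ is parallel to the $y$-axis and
has iterates of bounded length. So some forward iterate meets the rectangles,
and $v$ lies on a line of the prescribed gap set. Conversely, the segment $x=0$,
$|y|\le y_1$ through a point of $P$ has bounded forward iterates, so $H$ is
constant on it. Thus the gap sets are also as prescribed.
\end{proof}

\section{Higher dimensions}\label{sec:high}

\begin{proof}[Proof of item (1) of Theorem~\ref{thm:high}]
Let $n=d-1\ge3$. By Dirichlet's unit theorem, applied to a totally real field of
degree $n$, there is $A\in SL(n,\Z)$ with irreducible characteristic polynomial
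and eigenvalues $0<\lambda_1<\dots<\lambda_{n-1}<1<\lambda_n$. Let
$e_1,\dots,e_n$ be eigenvectors. Each eigenline is dense in $\T^n$.

Let $\vartheta$ be a smooth odd diffeomorphism of $\R/2\Z$ which fixes $0$,
$\frac12$, and $1$, and satisfies $\vartheta(s)>s$ elsewhere on $[0,1]$. Take it
affine near $0$ with slope larger than $\lambda_n$, and affine near $1$ with
slope $\mu<\lambda_{n-1}$. Note that $\vartheta'(\frac12)=1$. Let $h_1,h_2$ be
smooth even functions on $\R/2\Z$ which are non-decreasing on $[0,1]$. On
$[0,1]$, let $h_1'$ and $h_2'$ be supported in $(0,\frac12)$ and $(\frac12,1)$
respectively, each being positive on a fundamental domain of $\vartheta$. Define
\[
 f(v,s)=\big(Av+h_1(s)e_n+h_2(s)e_{n-1},\ \vartheta(s)\big).
\]
The chain recurrent set is $\{s=0,\pm\frac12,1\}$. There the derivative is
diagonal and partially hyperbolic, with $(\Ec,\Eu)$ equal to
\[
 (e_n,\del_s)\text{ at }s=0,\qquad
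 (\del_s,e_n)\text{ at }s=\pm\tfrac12,\qquad
 (e_{n-1},e_n)\text{ at }s=1 .
\]
Apply Proposition~\ref{prop:crit} as in Section~\ref{sec:real}. For
$0<s<\frac12$, take $\langle\del_s\rangle$ and $\langle\del_s,e_n\rangle$ at a
point with $s$ near $0$. For $\frac12<s<1$, take $\langle e_n\rangle$ and
$\langle\del_s,e_n\rangle$ at a point with $s$ near $\frac12$. In the latter
case, the forward iterates of $\del_s$ acquire a positive $e_{n-1}$-component
and converge in direction to $e_{n-1}$. The region $s<0$ is the mirror image. So
$f$ is partially hyperbolic, and $\{s=0\}$ is a $cs$-torus.

For $\frac12<s<1$, the center is spanned by $\del_s+w(s)e_{n-1}$, where near
$s=1$ we have $w>0$ and $w(\vartheta(s))=\lambda_{n-1}\mu\inv w(s)$. The center
curves there are unique and are found by integrating $w$. The integrals over
successive fundamental domains decrease by the factor $\lambda_{n-1}$, so these
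curves reach $K=\{s=1\}$ in finite length. By symmetry, two of them arrive at
each point of $K$, from opposite sides and both in the direction $e_{n-1}$. So
there is no foliation tangent to $\Ec$ near any point of $K$.

No compact submanifold tangent to $\Ecu$ meets $K$, since it would be a surface
containing an unstable leaf dense in $K$. A compact submanifold tangent to
$\Ecs$ would meet $K$ transversely, in a compact hypersurface of $K$ containing
a dense line parallel to $e_1$. This is also impossible. There are only finitely
many compact submanifolds of these kinds \cite[Theorem 2.1]{Ham16}, so their
complement is a neighbourhood of $K$.
\end{proof}

\begin{proof}[Proof of item (2) of Theorem~\ref{thm:high}]
Let $B\in SL(2,\Z)$ have eigenvalues $0<\nu<1<\nu\inv$ with eigenvectors $e$ and
$e'$. Let $\eta$ be a north-south diffeomorphism of the circle with source $q$,
sink $p$, and both multipliers in $(\nu,\nu\inv)$. Choose a smooth family $k_x$,
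$x\in S^1$, of increasing diffeomorphisms of $[-1,1]$, independent of $x$ near
$p$ and near $q$, such that:
\begin{itemize}
\item near $\pm1$, each $k_x$ is affine with one fixed slope in $(1,\nu\inv)$;
\item $k_q$ has three interior fixed points, namely $0$, with multiplier in
$(1,\nu\inv)$, and $\pm\frac12$, with multipliers less than $\nu$;
\item $k_p$ has the single interior fixed point $0$, with multiplier less than
$\nu$.
\end{itemize}
Extend $k_x$ to $\R/4\Z$ so that it commutes with $s\mapsto2-s$. Put
$h(s)=\sin(\pi s/2)$ and
\[
 f(x,s,w)=\big(\eta(x),\ k_x(s),\ Bw+h(s)e\big).
\]
By symmetry we consider only $|s|\le1$.

The chain recurrent set consists of the 2-tori over the fixed points of
$(x,s)\mapsto(\eta(x),k_x(s))$. Call $(p,0)$ and $(q,\pm\frac12)$ \emph{strong},
and the other fixed points \emph{weak}. Over each of them the derivative is a
constant matrix. Its largest eigenvalue is simple, with eigenline
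$\Eu=\langle e'\rangle$. Its smallest eigenvalue is simple, with eigenline $\Es$
in the invariant plane $\langle e,\del_s\rangle$. We have
$\Es=\langle e\rangle$ exactly at the weak points. This is a partially
hyperbolic splitting. The bundle $\langle e'\rangle$ is invariant everywhere, so
$\Ecs\oplus\Eu$ extends.

To extend $\Es\oplus\Ecu$, apply Proposition~\ref{prop:crit} to $f\inv$. On
$s=\pm1$ take $V=\langle e\rangle$. Every other non-recurrent orbit converges
forward to a strong point. Let $k_j'$ and $h_j'$ be the $s$-derivatives at the
$j$th point of such an orbit. The derivative of $f$ takes the line spanned by
$\del_s+ue$ to the line with slope $(\nu u+h_j')/k_j'$ in place of $u$. Let $V$
have slope
\[
 u=-\sum_{j\ge0}\nu^{-j-1}k_0'\cdots k_{j-1}'h_j'<0 .
\]
The series converges, and the forward iterates of $V$ converge to $\Es$. The
backward iterates have negative slope. If the backward orbit tends to a strong
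point, the backward map on slopes is eventually a uniform contraction, and they
converge to $\Es$. If it tends to a weak point, the slopes tend to $-\infty$,
and the limit is $\langle e\rangle=\Es$. So $f$ is partially hyperbolic.

Let $C_\pm$ be the closure of the unstable manifold of the saddle
$(q,\pm\frac12)$ in the $(x,s)$-torus. It is the graph of a continuous function
of $x$, passing through $(p,0)$ and smooth elsewhere. Near $x=q$ it is
horizontal, and the tangent space $\langle\del_x,e,e'\rangle$ of
$C_\pm\times\T^2$ is equal to $\Ecu$ by the last assertion of
Proposition~\ref{prop:crit}. By invariance, $C_\pm\times\T^2$ is tangent to
$\Ecu$ for all $x\ne p$. Over $(p,0)$ the continuous bundle $\Ecu$ equals
$\langle\del_x,e,e'\rangle$, so the graph is $C^1$ there too. Thus
$C_+\times\T^2$ and $C_-\times\T^2$ are distinct $cu$-tori, and both contain
$\{(p,0)\}\times\T^2$.
\end{proof}

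\end{document}
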